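\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{The Degeneracy Problem for the Forced Relativistic Pendulum}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a forcing of mean value zero, the relativistic pendulum has two $T$-periodic solutions of each admissible winding number, and one of them is unstable. We find the exact set of mean values for which this conclusion holds for every forcing. We also solve the degeneracy problem for this equation: a forcing whose $T$-periodic solutions of winding number zero fill a curve around the cylinder exists if and only if $T>4\pi$.
\end{abstract}

\section{Introduction and statement of the main results}

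We study the equation
\begin{equation}\label{eq}
\frac{d}{dt}\Bigl(\frac{\dot x}{\sqrt{1-\dot x^2}}\Bigr)+a\sin x=f(t),
\end{equation}
where $a>0$ and $f$ is continuous and $T$-periodic, with mean value $\bar f$. A solution is $T$-periodic with winding number $N$ if $x(t+T)=x(t)+2N\pi$. This requires $|2N\pi|<T$, which we assume throughout. Solutions that differ by a multiple of $2\pi$ are counted once.

For $\bar f=0$ and $N=0$, one solution was found by Brezis and Mawhin \cite{BM} and a second by Bereanu and Torres \cite{BT}. Mar\`o \cite[Theorem 1]{Ma} proved that for $\bar f=0$ and every admissible $N$ there are two solutions, at least one of them unstable. Less is known when $\bar f\ne0$. For $N=0$, Bereanu, Jebelean and Mawhin \cite{BJM} obtained two solutions if $T<\sqrt3\,\pi$ and $|\bar f|<a\cos(T/(2\sqrt3))$. Amster, Kuna and Santos \cite{AKS} showed that small mean values are allowed for $T$ up to about $6.318$. These two papers also admit friction; see \cite{Cid,To} for related conditions.

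Our first result gives the optimal hypothesis on $\bar f$ in Mar\`o's theorem. Put
$$
\kappa=\frac4T\sin\frac T4\quad\text{if $N=0$ and $T\le4\pi$},\qquad \kappa=0\quad\text{otherwise}.
$$

\begin{teo}\label{t1}
If $|\bar f|\le a\kappa$, then (\ref{eq}) has at least two $T$-periodic solutions with winding number $N$, and at least one of them is unstable. If $|c|>a\kappa$, there is a smooth $f$ with $\bar f=c$ for which there is no such solution.
\end{teo}

The existence statement for $\kappa=0$ is the theorem of \cite{Ma}. Theorem \ref{t1} leaves open whether each single forcing of mean zero tolerates the addition of some nonzero constant. This is the \emph{degeneracy problem}. It was raised by Castro \cite{Ca} for the Newtonian pendulum and is discussed in \cite{AKS,Ma,Maw,OT}. Following \cite{Ma}, we call $f$, with $\bar f=0$, \emph{degenerate} if there is a continuous family $x_s$, $s\in\mathbb R$, of $T$-periodic solutions with winding number $N$ such that $x_s(0)=s$ and $x_{s+2\pi}=x_s+2\pi$.

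\begin{teo}\label{t2}
For every $a>0$, a degenerate forcing exists if and only if $N\ne0$ or $T>4\pi$. It can be chosen of class $C^\infty$. If $f$ is degenerate, the $x_s$ are the only $T$-periodic solutions with winding number $N$, all of them are unstable, and for every $c\neq 0$ the equation with forcing $f+c$ has no such solution.
\end{teo}

For $N\neq0$ the example $f=0$ is known \cite{Ma}. The main work is the construction for $N=0$ and $T>4\pi$. When the primitive of $f$ is very large, all solutions move almost at the speed of light, and we can arrange that they all almost close up. The remaining error is an analytic function of the initial angle, and the linearized operator that should remove it is infinitely smoothing. We invert this operator by working at the complex singularities of the solutions, where the momentum equals $\pm i$.

Several general ideas are borrowed. The degree argument for $T\le4\pi$ is of the kind used in \cite{AKS,BJM}, with the midpoint of the range of a solution in place of its mean. The fast changes of the forcing imitate the relaxed controls of control theory. The use of shrinking strips of analyticity comes from the Nash--Moser method \cite{Ze}, and closing such a scheme by a fixed point theorem is in the spirit of \cite{Ho}. The construction needs the bound on the velocity, and it does not decide the Newtonian problem.

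Section 2 contains two tools. Section 3 treats short periods and Section 4 constructs the degenerate forcing. Section 5 recalls the autonomous case and completes the proofs.

\section{Two tools for the Poincar\'e map}

Let $h(p)=\sqrt{1+p^2}$. Equation (\ref{eq}) is equivalent to
\begin{equation}\label{sys}
\dot x=h'(p),\qquad \dot p=f(t)-a\sin x .
\end{equation}

\subsection{Instability and degeneracy}

The Poincar\'e map of (\ref{sys}), followed by translation by $(-2N\pi,0)$, is a real analytic diffeomorphism $S$ of the plane that preserves area and orientation. It is not the identity, because $x(T)-x(0)\to T$ as $p(0)\to\infty$. We use two known facts.

\begin{itemize}
\item[(F1)] A Lyapunov stable fixed point of a real analytic area-preserving map of the plane, other than the identity, is isolated \cite{Or}.
\item[(F2)] A stable isolated fixed point of an orientation-preserving homeomorphism of the plane has index $1$ \cite{DO}.
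\end{itemize}

\begin{lemma}\label{slide}
The last sentence of Theorem \ref{t2} holds.
\end{lemma}

\begin{proof}
This is the usual sliding argument. Let $z$ be a $T$-periodic solution with winding number $N$ for the forcing $f+c$, and take the least $s$ with $x_s\ge z$. At a contact point $\dot x_s=\dot z$ and $\ddot x_s\ge\ddot z$, so $c\le0$. Contact from below gives $c\ge0$. Thus $c=0$, and $z=x_s$ by uniqueness. No $x_s$ is isolated, so (F1) gives instability.
\end{proof}

\subsection{Complex solutions during a fast change of the forcing}

If $F'=f$ and $P=p-F$, then (\ref{sys}) becomes
\begin{equation}\label{sysF}
\dot x=h'(F(t)+P),\qquad \dot P=-a\sin x .
\end{equation}
We call a fast passage of $F$ through zero a \emph{sweep}. The function $h$ is holomorphic in the slit plane $\mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1\}$. Other branches arise only when we continue it along a path.

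Fix $M\ge5$ and a smooth real function $\chi$ supported in $(-M,M)$, equal to $1$ on $[-M+1,M-1]$. For $0<\delta\le1/10$, let $\mathcal M_\delta$ be the space of holomorphic functions on $\{|\re u|<M+1,\ |\im u|<\delta\}$ with finite norm $\|m\|=\sup(|m|+|m'|)$. Put $\mathcal R=\{|\re u|\le M-1,\ |\im u|<\delta\}$ and set $\chi=1$ there. Consider
\begin{equation}\label{sweep}
\frac{dx}{du}=\eps h'(p),\qquad \frac{dP}{du}=-\eps a\sin x,\qquad p=u+\chi(u)m(u)+P .
\end{equation}
The data at $u=-M$ satisfy $|\im x_0|<M$ and $|P_0|<M-3$. We assume $\eps+\|m\|\le\omega$, with $\omega$ small. In this subsection the constants, and the required smallness, depend only on $a$, $M$ and $\chi$.

Let $u$ move along a path of at most ten segments in $[-M,M]\cup\mathcal R$. As long as $|x-x_0|\le1$ we have $dp/du=1+O(\omega)$, so $p$ is bi-Lipschitz on each segment. Every branch of $h'$ is bounded by $C(1+|p-i|^{-1/2}+|p+i|^{-1/2})$. Hence
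\begin{equation}\label{apriori}
\Bigl|\frac{dp}{du}-1\Bigr|\le C\omega,\qquad \int|h'(p)|\,|du|\le C,\qquad |x-x_0|+|P-P_0|\le C\eps,
\end{equation}
and the solution continues until $p=\pm i$.

For $|\theta|<\delta$, let $\Gamma_\theta$ be the polygonal path with vertices
$$
-M,\quad -M+1,\quad -M+1+i\theta,\quad M-1+i\theta,\quad M-1,\quad M .
$$
Along it, $\re p$ first vanishes at a point $u_\theta$ with $\im u_\theta=\theta$. Write $p(u_\theta)=i\rho_\theta$. We call $\theta$ \emph{good} if $|\rho_\theta|<1$. In that case $p$ stays in the slit plane along the whole path. Finally put $Y=i\rho_0-u_0$.

\begin{lemma}\label{sw}
\begin{itemize}
\item[(i)] $|Y-P_0|\le C\omega$. The function $Y-P_0$ has Lipschitz constant at most $C\omega$ in $(x_0,P_0)$ and at most $C$ in $m$.
\item[(ii)] $|\rho_\theta-\im Y-\theta|\le C\omega|\theta|$. If $|\im Y|<1+\delta/2$, a good $\theta$ exists. The value of $(x,P)$ at $u=M$ is the same for all good $\theta$ and is holomorphic in $(x_0,P_0,m)$.
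\item[(iii)] If $|\im Y-1|<\delta/2$, there is a point $u^*$, holomorphic in the data, with
$$
|u^*-(i-Y)|\le C\omega|\im Y-1|,
$$
such that the solution along the good paths extends to $\mathcal R$ cut vertically upwards from $u^*$. There
$$
h'(p)=A(u)(u-u^*)^{-1/2}+B(u).
$$
The functions $A,B$ are holomorphic in $u\in\mathcal R$ and in the data, with $|A|\le C$, $|B|\le C\delta^{-1/2}$ and $|A(u^*)|\ge1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound follows from $Y=P(u_0)+m(u_0)$. Compare two solutions on the real axis up to the first of their two crossing points, $\hat u$, and let $\Delta=\sup|p-\tilde p|$ on that interval. Both $p$ and $\tilde p$ have real part at most $-(\hat u-u)/2$, and $|h''(p)|\le|\re p|^{-3/2}$. So
$$
|x-\tilde x|\le|x_0-\tilde x_0|+C\eps\Delta(\hat u-u)^{-1/2}.
$$
This is integrable. Hence $P-P_0$ and $\tilde P-\tilde P_0$ differ by at most $C\eps(|x_0-\tilde x_0|+\Delta)$, and therefore
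$$
\Delta\le C(|x_0-\tilde x_0|+|P_0-\tilde P_0|+\|m-\tilde m\|).
$$
The crossing points differ by at most $2\Delta$, and $P+m$ has derivative $O(\omega)$. This proves (i).

(ii) The solution is holomorphic to the left of the points $u_\theta$. Apply (\ref{apriori}) along the level curves $\re p=-\lambda$ and let $\lambda\downarrow0$. This shows that $u_\theta-i\theta$ and $\rho_\theta-\theta$ are $C\omega$-Lipschitz in $\theta$. So the good values form an interval, which is nonempty if $|\im Y|<1+\delta/2$. The solution is holomorphic on the corresponding horizontal band, and so its final value does not depend on $\theta$. A good path remains good for nearby data, which gives holomorphic dependence.

(iii) Let $u^*=u_\theta$ for the unique $\theta$ with $\rho_\theta=1$. Its position follows from the proof of (ii). Near $p=i$ use $w=h(p)$ as independent variable. With $p=i\sqrt{1-w^2}$ and $k=1+m'(u)-\eps a\sin x$, the system becomes
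$$
\frac{du}{dw}=\frac{w}{pk},\qquad \frac{dx}{dw}=\frac{\eps}{k}.
$$
It is regular at $w=0$. So $u^*$ is holomorphic in the data, and $x,p,w$ are holomorphic in $\sqrt{u-u^*}$ and the data near $u^*$. Along rays from $u^*$ we have $p-i=(u-u^*)(1+O(\omega))$. No other singularity is therefore met in $\mathcal R$, on either sheet.

Splitting $h'=p/w$ into its odd and even parts in $\sqrt{u-u^*}$ gives $A$ and $B$. The bounds follow from $|h'(p)|\le C|u-u^*|^{-1/2}$, the maximum principle, and $|A(u^*)|^2=1/(2|k|)$.
\end{proof}

\section{Short periods}

In this section $N=0$ and $T\le4\pi$. Let $c(x)=\frac12(\max_{[0,T]}x+\min_{[0,T]}x)$.

\begin{lemma}\label{mid}
If $x$ is $T$-periodic and $|\dot x|\le v$, with $0<v\le1$, then
$$
\frac1T\int_0^T\cos(x-c(x))\,dt\ge\frac{\sin(vT/4)}{vT/4}.
$$
\end{lemma}

\begin{proof}
Let $l=\max|x-c(x)|$, so that $l\le vT/4\le\pi$. The function $x-c(x)$ covers $[-l,l]$ at least twice, with speed at most $v$. Hence the integral is at least
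$$
T\cos l+\frac2v\int_{-l}^l(\cos y-\cos l)\,dy .
$$
This expression has derivative $(4l/v-T)\sin l\le0$ with respect to $l$. At $l=vT/4$ it equals $(4/v)\sin(vT/4)$.
\end{proof}

\begin{prop}\label{short}
Let $v=h'(T(a+\|f\|_\infty))<1$. If
$$
|\bar f|<a\,\frac{\sin(vT/4)}{vT/4},
$$
then (\ref{eq}) has at least two $T$-periodic solutions, and one of them is unstable.
\end{prop}

\begin{proof}
For $\lambda\in[0,1]$, let $(x,p)$ solve $\dot x=\lambda h'(p)$, $\dot p=\lambda(f-a\sin x)$ with data $(x_0,p_0)$. Set
$$
\mathcal F_\lambda(x_0,p_0)=\frac1T\int_0^T\bigl(h'(p),\,f-a\sin x\bigr)\,dt .
$$
At a zero of $\mathcal F_\lambda$ the solution is $T$-periodic and $p$ vanishes somewhere. So $|p|\le T(a+\|f\|_\infty)$ and $|\dot x|\le v$. Since the second component of $\mathcal F_\lambda$ vanishes, Lemma \ref{mid} excludes $c(x)\in\pi/2+\pi\mathbb Z$.

The degree of $\mathcal F_\lambda$ is therefore independent of $\lambda$ on each of the bounded open sets defined by $|p_0|<T(a+\|f\|_\infty)+1$ and by
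$$
c(x)\in(-\pi/2,\pi/2),\qquad\text{respectively}\qquad c(x)\in(\pi/2,3\pi/2).
$$
Since $\mathcal F_0=(h'(p_0),\bar f-a\sin x_0)$, these degrees are $1$ and $-1$. As $T\mathcal F_1=S-\mathrm{id}$, we obtain two different solutions. If all fixed points in the second set were stable, (F1) and (F2) would make its degree nonnegative.
\end{proof}

\begin{prop}\label{opt}
If $|c|>a\kappa$ and $b$ is large, then (\ref{eq}) has no $T$-periodic solution for $f=c+b\cos(2\pi t/T)$.
\end{prop}

\begin{proof}
Suppose there are solutions along a sequence $b\to\infty$. They satisfy
$$
p=p(0)+\frac{bT}{2\pi}\sin\frac{2\pi t}T+O(1).
$$
Along a subsequence, either $\dot x\to1$ on $(0,T/2)$ or $\dot x\to-1$ on $(T/2,T)$, according to the sign of $p(0)$. Since $\int_0^T\dot x=0$ and $|\dot x|<1$, both limits hold in $L^1$. Thus $|T^{-1}\int_0^Te^{ix}dt|\to\kappa$. This contradicts $c=aT^{-1}\int_0^T\sin x\,dt$.
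\end{proof}

\section{A degenerate forcing for long periods}

\begin{prop}\label{long}
If $N=0$ and $T>4\pi$, there is a degenerate forcing of class $C^\infty$.
\end{prop}

A forcing that is degenerate for one period is degenerate for its multiples. We may therefore assume $4\pi<T\le8\pi$. We shall construct a smooth $T$-periodic $F$ in (\ref{sysF}), and then $f=F'$ has mean zero.

There are two small parameters, $\eta$ and $\eps$, chosen in this order. Positive constants $c,C$ depend on neither of them, nor on the index $n$ used below. Angles belong to the cylinder $\mathbb C/2\pi\mathbb Z$, and $\mathbb T$ denotes its real circle.

\subsection{Motion at the speed of light}

Choose $\alpha>\beta>0$ with $\alpha+\beta=(T-4\pi)/8$ and $\alpha-\beta$ small, in such a way that
$$
b_1=\sin\alpha+2\sin\beta\quad\text{and}\quad b_2=\cos\alpha
$$
are different. Let $\xi$ be the $T$-periodic function that starts at $\xi(0)=\alpha$ and moves with unit speed through the successive values
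$$
\alpha,\ -\beta,\ \beta,\ -\alpha,\ \pi+\alpha,\ \pi-\beta,\ \pi+\beta,\ \pi-\alpha,\ 2\pi+\alpha,\ \alpha .
$$
Put $\sigma=\dot\xi=\pm1$ and $Z(t)=-b_1-ib_2+\int_0^te^{i\xi}$. The curve $Z$ consists of a loop that is symmetric about the origin, followed by a full circle. In particular $Z$ is $T$-periodic.

There are eight turning times. At the four \emph{main} ones, $t_1<t_2<t_3<t_4$, the values of $Z$ are
$$
b_1-ib_2,\qquad b_1+ib_2,\qquad -b_1+ib_2,\qquad -b_1-ib_2 .
$$
At the four \emph{minor} ones they are $\pm\sin\beta\pm i(2\cos\alpha-\cos\beta)$. These last points are not collinear, and they lie in the interior of the rectangle spanned by the first four. Let $J$ be a union of small closed intervals around the minor times, on which $Z$ stays in that interior. The symmetric loop meets the real axis at $b_1+\sin\alpha+1$ and the imaginary axis at $i(2\cos\beta-2\cos\alpha-1)\neq0$.

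Define
$$
\ell_t(q)=-a\bigl(\re Z(t)\sin q+\im Z(t)\cos q\bigr),\qquad y_t=r+\ell_t(q),
$$
and abbreviate $\ell_j=\ell_{t_j}$, $y_j=y_{t_j}$, $\sigma_j=\sigma(t_j+0)$. Since $\partial_t\ell_t=-a\sin(q+\xi)$, the periodic change of variables $x=q+\xi(t)$, $P=r+\ell_t(q)$ turns (\ref{sysF}) into the Hamiltonian system for $(q,r)$ with
\begin{equation}\label{H}
H=h(F(t)+y_t)-\sigma(t)y_t .
\end{equation}
Its vector field tends to zero as $\sigma F\to+\infty$.

The relevant complex angles form the compact set
\begin{align*}
D&=\{q:\max_j|\im\ell_j(q)|\le1\}\\
&=\{q:a(b_1|\cos\re q|+b_2|\sin\re q|)\,|\sinh\im q|\le1\}.
\end{align*}
Each $\ell_j$ is two-to-one, so a sweep at $t_j$ acts simultaneously on two complex angles. The next lemma separates them by bending the curve $r=0$ into $r=\eta g(q)$. For a trigonometric polynomial $g$, write
$$
y_j^*=\ell_j+\eta g,\qquad d_*=\max_j|\im y_j^*|-1=\max_j|\im\ell_j|-1+\eta|\im g| .
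$$
The last equality holds because $\ell_{j+2}=-\ell_j$.

\begin{lemma}\label{twin}
There is a real trigonometric polynomial $g$ such that, for small $\eta$,
$$
|y_j^*(s)-y_j^*(s')|\ge c\,|s-s'|
$$
whenever $s,s'$ belong to $E_j=\{d_*\le\eta^{3/2},\ |\im y_j^*|\ge1-\eta^{3/2}\}$.
\end{lemma}

\begin{proof}
We have $\ell_j(s')=\ell_j(s)$ exactly when $s'=s$ or $s'=\iota_js:=\pi-2\arg Z(t_j)-s$. Let $O$ be the set of $s\in D$ such that, for some $j$, $|\im\ell_j(s)|=1$ and $\iota_js\in D$. It is a compact subset of $\partial D$, invariant under conjugation.

Since $b_1\ne b_2$, the points of $D$ with maximal $|\im s|$ have their real parts in a single class modulo $\pi$, that of $0$ or that of $\pi/2$. The map $\iota_j$ preserves $|\im s|$. It does not preserve this class, because $Z(t_j)$ lies on neither axis. So $O$ omits a point of each of the two boundary curves of $D$, and its image under $s\mapsto e^{is}$ has connected complement. Runge's theorem and symmetrization give a real $g$ with $\im g\ge1$ on the upper part of $O$ and $\im g\le-1$ on the lower part.

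Suppose the inequality fails along a sequence $\eta\to0$, with $s\to s_0$, $s'\to s_0'$ and difference quotient tending to zero. Then $s_0,s_0'\in D$, $\ell_j(s_0)=\ell_j(s_0')$ and $\im\ell_j(s_0)=\pm1$. The critical points of $\ell_j$ are real, so $s_0'\neq s_0$. Thus $s_0'=\iota_js_0$, and the two points lie in opposite parts of $O$. At one of them, say $s_0$, we have $\pm\im g\le-1$. Then $\pm\im\ell_j(s)\ge1-\eta^{3/2}+\eta/2$, which contradicts $d_*(s)\le\eta^{3/2}$.
\end{proof}

\subsection{An almost degenerate forcing}

Let $\mathcal U=\{(q,r):\operatorname{dist}(q,D)<\tau,\ |r|<\tau\}$. Fix $\tau$ small and $M$ large, so that on $\mathcal U$
$$
|\im y_t|\le1-\tau\ \ (t\in J),\qquad |\im y_j|\le1.01,\qquad |y_t|\le M-4\ \ (\text{all }t),
$$
and $|\im q|\le M-1$.

Call $(t,\phi)\in(0,T)\times\mathbb R$ \emph{admissible} if $t$ is not a turning time, and either $t$ is interior to $J$ or $\sigma(t)\phi\ge M$. For such pairs, $H_{t,\phi}=h(\phi+y_t)-\sigma(t)y_t$ is bounded and holomorphic on $\mathcal U$. Let $\mathcal C$ be the closed convex cone, in the supremum norm on $\mathcal U$, generated by these functions and the constants $\pm1$. Finally let
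$$
G(y)=\int_{y-M}^{y+M}h(p)\,dp\qquad(|y|<M),
$$
the integral being taken in the slit plane.

\begin{lemma}\label{cone}
There are constants $\Lambda_0\ge1$ and $C$ such that $\Lambda_0r^2-G(y_j)\in\mathcal C$ for each $j$, and the following holds. Let $R\ge C$, $k\ge1$ and $W=V_0(q)+rV_1(q)$, where $V_0,V_1$ are real trigonometric polynomials of degree at most $k$ whose coefficients are at most $(R+k)^{-Ck}$ in modulus. Then
$$
\operatorname{dist}(\Lambda_0r^2+W,\ \mathcal C)\le\exp(-e^{R/3}).
$$
\end{lemma}

\begin{proof}
\textit{Step 1: linear and quadratic terms.} For $t\in J$ and $\phi\to-\sigma(t)\infty$ we have $H_{t,\phi}-|\phi|\to-2\sigma(t)y_t$. Letting $t$ tend to the minor times from either side, we find that $\mathcal C$ contains the linear span of $1,r,\cos q,\sin q$. We work modulo this span.

The expansion
$$
h(\phi+y)=(\text{affine in }y)+\frac{y^2}{2|\phi|^3}+O(\phi^{-4})
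$$
gives $y_t^2\in\mathcal C$ for every $t$. Adding the squares that belong to two opposite points $\pm Z$ of the loop, we get
$$
r^2-\tfrac12a^2\re(Z^2e^{2iq})\in\mathcal C .
$$
The numbers $Z^2$ positively span $\mathbb C$, since they include a positive number, a negative number and $(b_1\pm ib_2)^2$. So $\mathcal C$ contains $r^2$ plus any sufficiently small real second harmonic. For large $\Lambda_0$ and $t\in J\cup\{t_1,\dots,t_4\}$, it follows that
\begin{equation}\label{quad}
\Lambda_0r^2-y_t^2=(r-\ell_t)^2+(\Lambda_0-2)r^2-2\ell_t^2\in\mathcal C .
\end{equation}
Moreover $G(y)+\int_{M<|\phi|<M'}h(\phi+y)\,d\phi$ tends to $y^2$, modulo constants, as $M'\to\infty$. Hence $y_j^2-G(y_j)\in\mathcal C$, and the first assertion follows.

\textit{Step 2: polynomials in $y_t$.} Let $t\in J$, and let $w$ be a real polynomial of degree at most $k+1$ with coefficients at most $(R+k)^{-C'k}$, where $C'$ is large. Put
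$$
e_R(y)=\bigl(1-\exp(-e^{(R-y)/2})\bigr)\bigl(1-\exp(-e^{(R+y)/2})\bigr).
$$
For $|\im y|\le2$ we have $|e_R|\le4\min(1,e^{(R-|\re y|)/2})$. So $w''e_R$ has $L^1$ norm at most $1$ on the lines $\im y=\pm2$, and its Fourier transform is bounded by $e^{-2|\zeta|}$. In terms of the Bessel function $K_1$, the Fourier transform of $h''$ is
$$
2|\zeta|K_1(|\zeta|)=2\int_0^\infty e^{-\sqrt{\zeta^2+v^2}}\,dv\ge2e^{-|\zeta|}.
$$
Hence there is a real continuous function $\mu$, with $|\mu|\le1$, such that
$$
h''*(1+\mu)=2+w''e_R\qquad\text{for }|\im y|<1 .
$$
Since $1+\mu\ge0$, a real second primitive of this function, evaluated at $y_t$, belongs to $\mathcal C$; to see this, truncate the convolution and use Riemann sums. For $|y|\le M$ and $|\im y|\le1$ we have $|e_R-1|\le3\exp(-\frac12e^{(R-M)/2})$. So $y_t^2+w(y_t)$ is within $\exp(-e^{R/3})$ of $\mathcal C$.

\textit{Step 3: representation of $W$.} On a subinterval of $J$ we have
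$$
y_t=r+\ell(q)-a\sin(q+\varphi),
$$
where $\ell$ is a fixed first harmonic and $\varphi$ ranges over an interval. As a function of $\varphi$, the power $y_t^l$ is a trigonometric polynomial of degree $l$. Its coefficients of $e^{il\varphi}$ and $e^{i(l-1)\varphi}$ are
$$
(ia/2)^le^{ilq}\qquad\text{and}\qquad l(ia/2)^{l-1}(r+\ell(q))e^{i(l-1)q}.
$$
For $l\le k+1$, Lagrange interpolation at $2k+3$ equally spaced values of $\varphi$ recovers these coefficients with weights bounded by $(Ck)^{Ck}$. Taking real and imaginary parts, we can write $W$ as an average of $2k+3$ functions $w(y_t)$ as in Step 2. Average the conclusions of Step 2 and add the average of (\ref{quad}).
\end{proof}

We now fix the scales
$$
\omega_0=\exp(-\eta^{-7}),\qquad \omega_n=\omega_0^{(1.1)^n},\qquad \delta_n=\eta^2\gamma^n .
$$
Here $\gamma\le1/80$ is a small constant, chosen in Lemma \ref{desc}. For each fixed $C$ and all small $\eta$,
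\begin{equation}\label{scales}
\delta_n^{-C}\le\omega_n^{-1/100}\qquad\text{for all }n\ge0 .
\end{equation}

Let $\mathcal V$ be the polytope of real trigonometric polynomials of mean zero and degree at most $\eta^{-6}$ whose sine and cosine coefficients have $\ell^1$ norm at most $\omega_0$. With $\Lambda=6\Lambda_0$, put
$$
K_V=\Lambda(r-\eta g(q))^2+V(q),\qquad V\in\mathcal V .
$$
Apply Lemma \ref{cone} with $R=\eta^{-c}$ and $c$ small, once to $W=\Lambda(-2\eta rg+\eta^2g^2)$ and once to $W=V$. It shows that $K_V-\sum_jG(y_j)$ is at distance $o(\omega_0^3)$ from $\mathcal C$. Approximate at each vertex of $\mathcal V$ and take convex combinations. We obtain finitely many admissible pairs $(t_i',\phi_i)$, with distinct times, and continuous functions $c_i(V)\ge0$, such that
\begin{equation}\label{approx}
\Bigl|K_V-\sum_jG(y_j)-\sum_ic_i(V)H_{t_i',\phi_i}-\text{const}\Bigr|\le\omega_0^3\qquad\text{on }\mathcal U .
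\end{equation}

Given $V$ and a \emph{control} $m=(m^1,\dots,m^4)$ of small smooth real functions, define $F$ as follows.
\begin{itemize}
\item $F=\sigma_j(u+\chi(u)m^j(u))$ at $t=t_j+\eps u$, for $|u|\le M$.
\item $F=\phi_i$ on $[t_i',\,t_i'+\eps c_i(V)]$.
\item Elsewhere $F=\sigma(t)/\eps$, except on transition intervals of length $\eps^2$ next to the intervals above and around the minor times.
\end{itemize}
The transitions make $F$ smooth, keep $\sigma F\ge M$ outside $J$, and have profiles independent of $(V,m)$. Thus $F$ depends continuously on $(V,m)$ in the supremum norm. During the $j$-th sweep, $(\sigma_jx,\sigma_jP)$ solves (\ref{sweep}) with control $m^j$.

Write the Poincar\'e map of (\ref{H}) as $\Pi=\mathrm{id}+\eps(X_1,X_2)$. Outside the four sweeps the flow is holomorphic. The $i$-th plateau contributes $\eps c_i(V)$ times the Hamiltonian field of $H_{t_i',\phi_i}$, and all other contributions are $O_\eta(\eps^2)$.

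For $m=0$, apply Lemma \ref{sw} with $\delta=1/10$ and $\theta=\pm0.09$. Up to $O(\eps^2)$, the $j$-th sweep adds $\eps G'(P)$ to $x$ and $-2M\eps a\sin x$ to $P$. In the variables $(q,r)$, this is $\eps$ times the Hamiltonian field of $G(y_j)$.

We now fix $\eps\le\omega_0^3$ so small that the following holds in $C^2$ on the set $\mathcal U'$ defined like $\mathcal U$ with $\tau/2$. The flow maps between sweeps are within $\omega_0^3$ of the identity, and, by (\ref{approx}),
\begin{equation}\label{model}
(X_1,X_2)=(\partial_rK_V,-\partial_qK_V)+O(\omega_0^3)\qquad\text{for }m=0 .
\end{equation}

At real points, a control changes $(X_1,X_2)$ by $O(\sup|m|)$ in $C^1$. So $\partial_rX_1\ge\Lambda$, and for each $s\in\mathbb T$ there is a unique small $r(s)$ with $X_1(s,r(s))=0$. Define
$$
\Psi(V,m)(s)=-X_2(s,r(s)).
$$
To prove Proposition \ref{long} it is enough to find $(V,m)$ with $\Psi(V,m)=0$. In that case every point $(s,r(s))$ is fixed by $\Pi$, and $x=q+\xi$ gives the required family after a shift of $s$.

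The action $\int_0^T(r\dot q-H)\,dt$ of the orbit of $(s,r(s))$ has derivative $-\eps\Psi$ with respect to $s$. Hence $\Psi$ has mean zero. Varying the action with respect to $m$ gives
\begin{equation}\label{lin}
D_m\Psi(V,m)\mu=\frac d{ds}\sum_{j=1}^4\int_{-M}^M\chi(u)\mu^j(u)\,h'(p_s^j(u))\,du .
\end{equation}
Here $p_s^j$ is the function $p$ of (\ref{sweep}) during the $j$-th sweep of that orbit.

\subsection{Extension to complex angles}

Let $\mathcal K$ be the set of sequences $(V,\mu_3,\mu_4,\dots)$ such that $V\in\mathcal V$, each $\mu_n\in\mathcal M_{\delta_n}^4$ is real on the real axis, and $\|\mu_n\|\le\omega_n$. It is convex, and by Montel's theorem it is compact for termwise locally uniform convergence. Put $m_n=\sum_{3\le i\le n}\mu_i$, so that $m_n=0$ for $n\le2$. By (\ref{scales}) and the Cauchy estimates, $m_\infty=\lim m_n$ is $C^\infty$ on $[-M,M]$.

In this subsection and the next we fix a point of $\mathcal K$. All estimates are uniform in this point. Set $\Omega_{-1}=\{\operatorname{dist}(s,D)<\tau/4\}$ and $d_{-1}=d_*$.

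\begin{lemma}\label{levels}
There are open sets $\Omega_n\supset\mathbb T$, $n\ge0$, invariant under conjugation, with the following properties.
\begin{itemize}
\item[(a)] For the control $m_n$, the function $r(s)$ extends to a holomorphic solution $r_n$ of $X_1(s,r_n(s))=0$ on $\Omega_n$, each sweep being followed along a good path. Let $Y_{j,n}(s)$ be the value of $Y$ at the $j$-th sweep. Then the modulus and the Lipschitz constant of $Y_{j,n}-\sigma_jy_j^*$ are at most $\omega_0^{1/2}$.
\item[(b)] With $d_n=\max_j|\im Y_{j,n}|-1$, we have
$$
\Omega_n=\{s\in\Omega_{n-1}:d_{n-1}(s)<\delta_n/8\},\qquad |d_n-d_{n-1}|\le\omega_n^{1/2}\ \text{ on }\Omega_n .
$$
The points of $\Omega_n$ where $d_n\le\delta_n/10$ are at distance at least $c\delta_n$ from $\partial\Omega_n$.
\item[(c)] For $n\ge3$, the function $\Psi(V,m_{n-1}+\nu)(s)$ has an extension, holomorphic and bounded by $C$, to $s\in\Omega_n$ and $\nu\in\mathcal M_{\delta_n}^4$ with $\|\nu\|<\delta_n^C$.
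\end{itemize}
\end{lemma}

\begin{proof}
We define $\Omega_n$ by the formula in (b) and argue by induction. For $n\le2$, (\ref{model}) gives $r_n=\eta g+O(\omega_0^3)$ on a fixed neighbourhood of $D$, and Lemma \ref{sw}(i) gives the estimates on $Y_{j,n}$ and $d_n$.

Let $n\ge3$. Take $s\in\Omega_{n-1}$ with $d_{n-1}(s)<\delta_n/4$; these points cover a $c\delta_n$-neighbourhood of $\Omega_n$. Apply Lemma \ref{sw}(i),(ii), with $\delta=\delta_n$, to the orbit of $(s,r_{n-1}(s))$. Each sweep is holomorphic in its initial data and its control while these move by less than $c\delta_n$, and it differs from the identity by $O(\eps)$. By the Cauchy estimates its Lipschitz constant is at most $C/\delta_n$ in the data and at most $C\eps/\delta_n$ in the control.

Consequently $\Pi$ and the data entering the sweeps are holomorphic for $(q,r)$ in the bidisc of radius $\delta_n^6$ about $(s,r_{n-1}(s))$, and for controls $m_{n-1}+\nu$ with $\|\nu\|<\delta_n^6$. The term $\nu$ changes $X_1$, $X_2$ and the entering data by at most $\delta_n^{-C}\|\nu\|$. The same holds for first derivatives on the bidisc of half the radius.

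Each such bidisc lies in the half bidisc of the preceding level. Adding the changes made at all levels to (\ref{model}), we find that $X_1,X_2$ are bounded and $|\partial_rX_1-2\Lambda|\le1$, provided $\|\nu\|<\delta_n^C$. The contraction principle gives a unique zero $r(s,\nu)$ of $X_1(s,\cdot)$ in the half disc. It is holomorphic, and
$$
|r(s,\nu)-r_{n-1}(s)|\le\delta_n^{-C}\|\nu\| .
$$
For real $s$ and $\nu$ it is the real solution defined earlier. This proves (c). We put $r_n=r(\cdot,\mu_n)$.

The entering data at levels $n$ and $n-1$ differ by a holomorphic function bounded by $\delta_n^{-C}\omega_n$ on a $c\delta_n$-neighbourhood of $\Omega_n$. Its Lipschitz constant on $\Omega_n$ obeys a bound of the same form: use the Cauchy estimate for nearby points and the supremum bound for distant ones. Summation over the levels, (\ref{scales}) and Lemma \ref{sw}(i) give (a) and the bound on $d_n-d_{n-1}$.

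Finally, for every $n\ge0$, the function $d_{n-1}$ is Lipschitz with a uniform constant and equals $\delta_n/8$ on $\partial\Omega_n$. This gives the last assertion of (b).
\end{proof}

Let $\mathcal H_n$ be the space of bounded holomorphic functions on $\Omega_n$ that are real and have mean zero on $\mathbb T$, with the supremum norm. Put $L_n=D_m\Psi(V,m_n)$ and
\begin{align*}
E&=\Psi(V,0)-V',\\
Q_n&=\Psi(V,m_n)-\Psi(V,m_{n-1})-L_{n-3}\mu_n\qquad(n\ge3).
\end{align*}
By (\ref{model}), $E$ extends to $\Omega_1$. By Lemma \ref{levels}(c), $Q_n$ extends to $\Omega_n$; note that $m_{n-3}$ corresponds to $\nu=-\mu_{n-1}-\mu_{n-2}$. The Cauchy estimates in $\nu$ give
\begin{equation}\label{Q}
\|E\|_{\mathcal H_1}\le\omega_1^{1.8},\qquad \|Q_n\|_{\mathcal H_n}\le\delta_n^{-C}\omega_{n-2}\,\omega_n\le\omega_n^{1.8}.
\end{equation}

\subsection{The linearized equation}

For $\psi\in\mathcal H_n$ and $s\in\mathbb T$ we use the Cauchy--Pompeiu formula on the cylinder,
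\begin{equation}\label{CP}
\psi(s)=\frac1{2\pi}\iint\cot\frac{s-s_0}2\ \psi(s_0)\,\bar\partial\vartheta(s_0)\,d\operatorname{area}(s_0).
\end{equation}
Here $\vartheta$ is a piecewise linear function of $d_n$, equal to $1$ for $d_n\le\delta_n/20$ and to $0$ for $d_n\ge\delta_n/10$. It has compact support in $\Omega_n$, and $|\bar\partial\vartheta|\le C/\delta_n$.

The next lemma is the main step. It removes the singularities of $\psi$ that lie near $\partial\Omega_n$.

\begin{lemma}\label{desc}
Let $n\ge2$ and $\psi\in\mathcal H_n$. There are a real $\mu\in\mathcal M_{\delta_{n+1}}^4$ and $\tilde\psi\in\mathcal H_{n-1}$ such that
$$
\psi=L_{n-2}\mu+\tilde\psi\ \text{ on }\mathbb T,\qquad \|\mu\|+\|\tilde\psi\|\le\delta_n^{-C}\|\psi\| .
$$
\end{lemma}

\begin{proof}
We may allow complex $\mu$ and $\tilde\psi$ and symmetrize at the end. The mean of $\tilde\psi$ then vanishes by (\ref{lin}). The functions that have such a decomposition with a given bound form an absolutely convex set, which is closed by Montel's theorem. So by (\ref{CP}) it is enough to decompose $\frac12\cot\frac{s-s_0}2$, with bounds $\delta_n^{-C}$, when
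$$
\delta_n/30\le d_{n-2}(s_0)\le\delta_n/8 .
$$
Choose $j$ attaining the maximum in $d_{n-2}(s_0)$, and write $Y=Y_{j,n-2}$ and $\delta=\delta_{n-2}$. By conjugation we may suppose $\im Y(s_0)>1$. Only the $j$-th component of $\mu$ will be nonzero.

\textit{Step 1: the singular time.} By Lemmas \ref{sw}(iii) and \ref{levels}, the singular time $u^*(s)$ of the $j$-th sweep is holomorphic for $|s-s_0|<c\delta$. Put $v_0=u^*(s_0)$. Then
$$
-\delta_n/7\le\im v_0\le-\delta_n/40,
$$
and on this disc, as $\eta\to0$,
$$
u^*(s)-v_0=-\sigma_j(y_j^*)'(s_0)(s-s_0)+o(\delta).
$$
The coefficient of $s-s_0$ is bounded away from zero. So $z=u^*(s)$ is a coordinate on a smaller disc, still of radius comparable to $\delta$. In this coordinate,
$$
h'(p_s^j(v))=A(v,z)(v-z)^{-1/2}+B(v,z)\qquad(|v-v_0|,\ |z-v_0|<c\delta),
$$
with $|A|\le C$ and $|A(v_0,v_0)|\ge1/2$.

\textit{Step 2: an Abel equation.} We claim that there is a holomorphic $\phi$, bounded by $C$ on a disc $|v-v_0|<c_1\delta$, such that on this disc
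\begin{equation}\label{abel}
\int_0^1\frac{\phi(v)A(v,z)}{\sqrt{\lambda(1-\lambda)}}\,d\lambda=1,\qquad v=v_0+\lambda(z-v_0).
\end{equation}
Translate $v_0$ to $0$ and use the norm $\|\sum a_kz^k\|=\sum|a_k|(2c_1\delta)^k$. The integral operator in (\ref{abel}) sends $z^k$ to $\beta_kz^k(A(0,0)+A_k(z))$, where
$$
\beta_k=\int_0^1\frac{\lambda^k\,d\lambda}{\sqrt{\lambda(1-\lambda)}}\ge\frac1{k+1},\qquad \|A_k\|\le Cc_1 .
$$
For small $c_1$, its composition with the map $z^k\mapsto z^k/\beta_k$ is within $1/4$ of $A(0,0)$ times the identity, and so is invertible. Halving the radius absorbs the factors $1/\beta_k$. This proves the claim.

The constants so far do not depend on $\gamma$, provided $\eta$ is small. We take $\gamma$ sufficiently small in terms of them and of the constant in Lemma \ref{twin}. Put $v_1=v_0-i\gamma\delta$ and
$$
\mu(u)=\frac1{2\pi i}\int_{v_0}^{v_1}\frac{\phi(v)}{\sqrt{v-v_0}}\,\frac{dv}{v-u}.
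$$
This function is holomorphic off the segment $[v_0,v_1]$, and its norm in $\mathcal M_{\delta_{n+1}}$ is at most $\delta^{-C}$.

\textit{Step 3: continuation.} By (\ref{lin}), $L_{n-2}\mu=\Phi'$ on $\mathbb T$, where
$$
\Phi(s)=\int_{-M}^M\chi\mu\,h'(p_s^j)\,du .
$$
We continue $\Phi$ to $\Omega'=\{s\in\Omega_{n-2}:d_{n-2}<\gamma\delta/2\}$. This set contains a $c\gamma\delta$-neighbourhood of $\Omega_{n-1}$.

Where $\im Y<1$, integrate along a good path $\Gamma_\theta$ with $\theta\ge0$. By (\ref{apriori}), the result is holomorphic and bounded by $\delta^{-C}$.

Where $|\im Y-1|<\gamma\delta/2$, the value $\theta=-2\gamma\delta$ is good. There we set
\begin{equation}\label{cont}
\Phi(s)=\int_{\Gamma_{-2\gamma\delta}}\chi\mu\,h'(p_s^j)\,du+\int_{v_0}^{v_1}\frac{\phi(v)}{\sqrt{v-v_0}}\,h'(p_s^j(v))\,dv,
\end{equation}
using the extension in Lemma \ref{sw}(iii). The two definitions agree on the overlap, by Cauchy's formula. Since $\im u^*(s)>\im v_1$, the right side of (\ref{cont}) is holomorphic unless $u^*(s)\in[v_0,v_1]$.

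Suppose that $s$ is in this second region and $|u^*(s)-v_0|<\gamma\delta$. Then $|Y(s)-Y(s_0)|\le2\gamma\delta$, and both points lie in $E_j$. Lemmas \ref{twin} and \ref{levels}(a) give $|s-s_0|\le C\gamma\delta$, so $s$ lies in the coordinate disc of Step 1. Thus $\Phi$ is holomorphic on $\Omega'$ minus a single arc issuing from $s_0$. Estimating the last integral in (\ref{cont}) gives
$$
|\Phi(s)|\le\delta^{-C}\bigl(1+\bigl|\log|s-s_0|\bigr|\bigr).
$$

\textit{Step 4: the jump.} When $z$ crosses $[v_0,v_1]$, the root $\sqrt{v-z}$ changes sign for $v$ between $v_0$ and $z$, and only there. So the boundary values of $\Phi$ on the two sides of the arc differ by
$$
2\int_{v_0}^z\frac{\phi(v)A(v,z)}{\sqrt{v-v_0}\,\sqrt{v-z}}\,dv=\pm2i,
$$
by (\ref{abel}). Hence, for one choice of sign, $\Phi\mp\pi^{-1}\log(z-v_0)$ continues holomorphically across the arc. It grows at most logarithmically, so its singularity at $s_0$ is removable. Therefore
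$$
\tfrac12\cot\tfrac{s-s_0}2\mp\pi\Phi'(s)
$$
is holomorphic on $\Omega'$. It is bounded by $\delta^{-C}$ on $\Omega_{n-1}$, by the Cauchy estimates for $|s-s_0|\ge\delta_n$ and the maximum principle for $|s-s_0|\le\delta_n$. This is the required decomposition.
\end{proof}

At the lowest level we use the polynomial $V$.

\begin{lemma}\label{runge}
Every $\psi\in\mathcal H_1$ can be written on $\mathbb T$ as $\psi=U'+\tilde\psi$. Here $U$ is a real trigonometric polynomial of mean zero and degree at most $\eta^{-6}$, with coefficients bounded by $C\|\psi\|$, and $\|\tilde\psi\|_{\mathcal H_2}\le e^{-c/\eta}\|\psi\|$.
\end{lemma}

\begin{proof}
Use (\ref{CP}) with $n=1$. For each $s_0$ that occurs there, Lemma \ref{levels} gives an index $j$ and a sign such that $k(s)=\pm(y_j^*(s)-y_j^*(s_0))$ satisfies $\im k\le-c\eta^2$ on $\Omega_2$. The product $k(s)\cot\frac{s-s_0}2$ is a trigonometric polynomial with bounded degree and bounded coefficients.

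For a small constant $c'$, the function $w=1-ic'\eta^2k$ satisfies $|w|\le1-c\eta^4$ on $\Omega_2$, and
$$
\frac1k=ic'\eta^2\sum_{l\ge0}w^l .
$$
Truncate this series at $l\le\eta^{-5}$ and insert it in (\ref{CP}). We obtain a trigonometric polynomial of degree at most $\eta^{-6}$ that is within $e^{-c/\eta}\|\psi\|$ of $\psi$ on $\Omega_2$. Make it real, remove its mean, and call its primitive $U$. The coefficients are bounded as stated because $\mathbb T\subset\Omega_2$.
\end{proof}

\subsection{Proof of Proposition \ref{long}}

For every point of $\mathcal K$ we have, uniformly on $\mathbb T$,
\begin{equation}\label{tele}
\Psi(V,m_\infty)=V'+E+\sum_{n\ge3}(L_{n-3}\mu_n+Q_n).
\end{equation}
Associate to this point the set of all $(U,\nu_3,\nu_4,\dots)\in\mathcal K$ that satisfy
\begin{equation}\label{fix}
U'+\sum_{n\ge3}L_{n-3}\nu_n=-E-\sum_{n\ge3}Q_n\qquad\text{on }\mathbb T .
\end{equation}
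This set is convex. The correspondence has closed graph, because on $\mathbb T$ all the terms depend continuously on the data and the series converge uniformly.

We show that the set is not empty. Write $Q_1=E$ and $Q_2=0$, and first keep only the terms $Q_n$ with $n\le k$. Put $\psi_k=-Q_k$. For $n=k,\dots,2$, use Lemma \ref{desc} to write
$$
\psi_n=L_{n-2}\nu_{n+1}+\tilde\psi_{n-1},\qquad\text{and set}\qquad \psi_{n-1}=\tilde\psi_{n-1}-Q_{n-1}.
$$
By (\ref{scales}), (\ref{Q}) and downward induction,
$$
\|\psi_n\|\le\omega_n^{1.8}+\omega_n^{-0.01}\omega_{n+1}^{1.5}\le\omega_n^{1.5},\qquad \|\nu_{n+1}\|\le\omega_n^{1.49}\le\tfrac12\omega_{n+1}.
$$

It remains to remove $\psi_1$. Lemma \ref{runge}, followed by Lemma \ref{desc} with $n=2$, writes any $\psi\in\mathcal H_1$ as $U'+L_0\nu+\hat\psi$, where
$$
\|\hat\psi\|_{\mathcal H_1}\le\eta^{-C}e^{-c/\eta}\|\psi\|\le\tfrac12\|\psi\| .
$$
Iterating and summing gives $\psi_1=U'+L_0\nu$ exactly. Both the $\ell^1$ norm of the coefficients of $U$ and the norm of $\nu$ in $\mathcal M_{\delta_3}^4$ are at most $\eta^{-C}\omega_1^{1.5}\le\frac12\omega_3$. So $U\in\mathcal V$, and we may add $\nu$ to $\nu_3$. We have solved the truncated equation in $\mathcal K$. Letting $k\to\infty$ and using compactness, we solve (\ref{fix}).

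By the theorem of Fan and Glicksberg \cite{Fan,Gl}, a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point. At a fixed point, (\ref{tele}) and (\ref{fix}) give $\Psi(V,m_\infty)=0$. The corresponding $F$ is smooth and $T$-periodic, and $f=F'$ is degenerate. \qed

\section{The autonomous case and the end of the proofs}

Let $N\ne0$ and $f=0$. We recall the argument of \cite[Section 4]{Ma}. The energy $h(p)-a\cos x$ is constant along solutions. As it increases from $1+a$ to $+\infty$, the time needed for $|N|$ turns decreases continuously from $+\infty$ to $2\pi|N|$. So some strictly monotone solution satisfies $x(t+T)=x(t)+2N\pi$. Its time translates show that $f=0$ is degenerate.

\begin{proof}[Proof of Theorem \ref{t2}]
Degenerate forcings exist for $N\ne0$ by the preceding paragraph, and for $N=0$, $T>4\pi$ by Proposition \ref{long}. Their properties are given by Lemma \ref{slide}.

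Suppose that $N=0$, $T\le4\pi$ and $\bar f=0$. For $|c|\le1$, the number $v$ that Proposition \ref{short} associates with $f+c$ stays away from $1$. So the equation with forcing $f+c$ has $T$-periodic solutions for all small $c$. By Lemma \ref{slide}, $f$ is not degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $N=0$ and $T\le4\pi$. Since $(\sin z)/z$ is strictly decreasing on $(0,\pi]$, Proposition \ref{short} applies whenever $|\bar f|\le a\kappa$. Proposition \ref{opt} gives the second assertion.

In all other cases $\kappa=0$. The first assertion is then \cite[Theorem 1]{Ma}. The second follows by adding $c$ to a smooth degenerate forcing from Theorem \ref{t2}.
\end{proof}

\end{document}
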